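\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\CR}{CR}
\def\O{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}

\begin{document}
\title[Hyperelliptic Jacobians of unbounded genus]{The Shafarevich Conjecture for Hyperelliptic Jacobians of Unbounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Faltings' theorem, only finitely many hyperelliptic curves of a given genus over a number field $k$ have a Jacobian with good reduction outside a given finite set $S$. We deduce from Vojta's inequality that, for curves with rational Weierstrass points, finiteness holds for all genera together. More generally, a curve of this kind with five rational Weierstrass points has at most $c(k,\epsilon)e^{\epsilon|S|}$ rational points, whatever its genus. When there are many rational Weierstrass points, we also bound the heights of all rational points independently of the genus. Over $\Q$ we need only a recently announced explicit form of Vojta's inequality, and the constants are effective.
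\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field. Throughout, $S$ denotes a finite set of places of $k$ that includes the archimedean places and the places above $2$, and $N_S$ denotes the product of the norms of the primes in $S$. Faltings' proof of the Shafarevich conjecture \cite{Fal} gives the following.

\begin{theorem}[Faltings]
\label{tF}
For each $g\geq 2$, there are only finitely many $k$-isomorphism classes of curves of genus $g$ over $k$ whose Jacobian has good reduction outside $S$.
\end{theorem}

Following Levin \cite{Lev}, let $\mathcal{H}'(g,k,S)$ be the set of hyperelliptic curves among these, and let $\mathcal{H}(g,k,S)$ be the subset of curves that themselves have good reduction outside $S$. The smaller set is effectively computable, by work of von K\"anel \cite{vK}. Levin showed that computing the larger set would make Siegel's theorem effective for hyperelliptic curves. He therefore asked for an effective bound $B(g,k,S)$ on the norms of the bad primes of the curves in $\mathcal{H}'(g,k,S)$.

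The setting of these questions has recently changed. OpenAI \cite{OAI} has announced a proof of Vojta's conjecture, and an effective form of that conjecture contains effective versions of the theorems of Siegel and Mordell. We use the following case of the truncated inequality proposed in \cite{Voj}. Heights are logarithmic and relative to $k$.

\begin{definition}
\label{dV}
We say that \emph{Vojta's inequality holds over $k$} if the following is true. Let $X$ be a smooth projective variety over $k$, $D$ a reduced normal crossings divisor on $X$, and $A$ a big divisor on $X$. Fix height functions, and local heights $\lambda_{D,\p}$ for $D$. Then there are a proper closed subset $Z\supset D$ of $X$ and a constant $c$ such that
\begin{equation}
\label{eV}
h_{K_X+D}(P)\leq \sum_{\p}\min\{\lambda_{D,\p}(P),\log \Norm(\p)\}+\tfrac14h_A(P)+c
\end{equation}
for all $P\in X(k)\setminus Z$.
\end{definition}

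For $k=\Q$, this statement is recorded as a theorem, with explicit $Z$ and $c$, in \cite[Th.\ 3.2]{PN}. We have not verified its proof, so we name it as a hypothesis wherever it is used.

The explicit constants are towers of exponentials in the size of $X$. Applying \eqref{eV} to a curve, or to a moduli space of curves, therefore says little about the following question.

\begin{problem}
\label{mp}
Find versions of the theorems of Shafarevich, Siegel, and Mordell for hyperelliptic curves that are uniform in the genus and depend only on the bad reduction of the Jacobian.
\end{problem}

Some restriction is needed for finiteness, since the curves $y^2=x^{2^t}-1$ all have good reduction outside $2$. Call a hyperelliptic curve \emph{split} if all of its Weierstrass points are $k$-rational, or equivalently if the $2$-torsion of its Jacobian is $k$-rational. A split curve in $\mathcal{H}(g,k,S)$ satisfies $2g+2\leq \Norm(\p)+1$ for every $\p\notin S$, because its branch points remain distinct modulo $\p$. No argument of this kind applies to $\mathcal{H}'(g,k,S)$. For example, by the criterion of \cite{DDMM}, the split curve
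\begin{equation*}
y^2=\prod_{e_0,\ldots,e_{t-1}\in\{0,1,2\}}\Bigl(x-\sum_{i=0}^{t-1}e_ip^{2i}\Bigr)
\end{equation*}
of genus $(3^t-1)/2$ has a Jacobian with good reduction at the odd prime $p$.

Our main result addresses Problem \ref{mp} for curves with enough rational Weierstrass points. Its hypothesis on the Jacobian is weaker than good reduction outside $S$.

\begin{theorem}
\label{mt}
Suppose that Vojta's inequality holds over $k$, and let $\epsilon>0$. There is a constant $c=c(k,\epsilon)$ with the following property. Let $C$ be a hyperelliptic curve over $k$, of any genus $g\geq 2$, with $r\geq 5$ rational Weierstrass points. Suppose that the Tamagawa number of $\Jac(C)$ is odd at every prime outside $S$.
\begin{enumerate}
\item We have $\#C(k)\leq ce^{\epsilon|S|}$.
\item Suppose that $r>c$. Let $x:C\to\PP^1$ be a hyperelliptic map taking three rational Weierstrass points to $0,1,\infty$. Then every $P\in C(k)$ satisfies
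\begin{equation*}
h(x(P))\leq \epsilon\log N_S+c.
\end{equation*}
\end{enumerate}
If $Z$ and $c$ in Definition \ref{dV} are effectively computable, as in \cite[Th.\ 3.2]{PN} for $k=\Q$, then so is $c(k,\epsilon)$.
\end{theorem}

Applied to the Weierstrass points themselves, this gives a Shafarevich theorem for all genera at once. For split curves of large genus it also gives a bound in Levin's problem that does not involve $g$.

\begin{corollary}
\label{c1}
Suppose that Vojta's inequality holds over $k$. Then
\begin{equation*}
\bigcup_{g\geq 2}\mathcal{H}'(g,k,S)
\end{equation*}
contains only finitely many split curves. For each $\epsilon>0$ there is $c=c(k,\epsilon)$ such that every such curve $C$ has genus $g\leq ce^{\epsilon|S|}$ and, if $g>c$, has good reduction at every prime $\p\notin S$ with $\Norm(\p)>cN_S^{\epsilon}$.
\end{corollary}

There is also a consequence for curves that need not be split.

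\begin{corollary}
\label{c2}
Suppose that Vojta's inequality holds over every number field, and fix $k$ and $S$. Then, as $g\to\infty$,
\begin{equation*}
\dim_{\mathbb{F}_2}\Jac(C)(k)[2]=o(g)
\end{equation*}
uniformly for $C\in\mathcal{H}'(g,k,S)$.
\end{corollary}

The proof of Theorem \ref{mt} runs as follows. A descent argument shows that certain cross-ratios of rational points and branch points have even valuation outside $S$. We then forget $C$, keeping only five branch points and $m$ further points of $\PP^1$. Here $m$ depends on $\epsilon$ but not on $g$. We apply \eqref{eV} to the space of such configurations. A prime contributes only once to the right-hand side of \eqref{eV}, however many of the $m$ points degenerate there. After discarding some points, at a cost of a factor $e^{\epsilon|S|}$, every relevant prime of $S$ is shared by a fixed proportion of those that remain. Such primes are then negligible.

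The use of fibered powers to obtain uniformity is due to Caporaso, Harris, and Mazur \cite{CHM}, and Ih \cite{Ih} combined it with Vojta's conjecture to bound heights. Alon, Angel, Benjamini, and Lubetzky \cite{AABL} applied the conditional uniformity of \cite{CHM} to Euler's problem on translates of squares, which is close to the problem met below. Their argument, together with Lemma \ref{even}, would give a bound exponential in $|S|$, and hence the bare finiteness in Corollary \ref{c1}. The argument here gives the subexponential bound, the height bounds, and effectivity. The unconditional bound of Dimitrov, Gao, and Habegger \cite{DGH} for $\#C(k)$ depends on both the genus and the Mordell--Weil rank.

Our results fall short of a full solution of Problem \ref{mp}. Theorem \ref{mt} says nothing about curves without rational Weierstrass points, for which the method would require \eqref{eV} for points of unbounded degree. Nor do we know the true dependence on $|S|$. The curves $y^2=\prod_{i=0}^{2g+1}(x-i)$ show that the genus in Corollary \ref{c1} can have order $|S|\log|S|$.

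\begin{problem}
Is the genus of a split curve in $\mathcal{H}'(g,k,S)$ bounded by a polynomial in $|S|$ depending only on $k$?
\end{problem}

\section{Cross-ratios}

For distinct $b_1,\ldots,b_4\in\PP^1(k)$, put
\begin{equation*}
\CR(b_1,b_2,b_3,b_4)=\frac{(b_1-b_3)(b_2-b_4)}{(b_1-b_4)(b_2-b_3)},
\end{equation*}
where factors involving $\infty$ are omitted. The next lemma is a standard computation from the theory of $2$-descent (cf.\ \cite{Sch}).

\begin{lemma}
\label{even}
Let $x:C\to\PP^1$ be a hyperelliptic map over $k$. Let $\p\nmid 2$ be a prime at which the Tamagawa number of $J=\Jac(C)$ is odd. Let $b_1,\ldots,b_4\in x(C(k))$ be distinct points, at least three of which are branch points of $x$. Then $\ord_\p\CR(b_1,b_2,b_3,b_4)$ is even.
\end{lemma}

\begin{proof}
Since $\CR(b_1,b_2,b_3,b_4)=\CR(b_3,b_4,b_1,b_2)$, we may assume that $b_3$ and $b_4$ are branch points. Choose $P_i\in C(k)$ above $b_i$, and let $\phi=(x-b_3)/(x-b_4)$. Then $\dv(\phi)=2P_3-2P_4$, and the cross-ratio equals $\phi(P_1)/\phi(P_2)$.

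Let $L$ be the maximal unramified extension of $k_\p$, and let $\mathcal{J}^0$ be the identity component of the N\'eron model of $J$. Multiplication by $2$ on $\mathcal{J}^0$ is \'etale and surjective at $\p$ \cite[\S 7.3]{BLR}, so $\mathcal{J}^0(\O_L)$ is $2$-divisible. By hypothesis, an odd multiple of $[P_1-P_2]$ lies in this group. Hence $[P_1-P_2]\in 2J(L)$.

Since $C$ has a rational point, we may write
\begin{equation*}
P_1-P_2=2E+\dv(\rho),
\end{equation*}
where $\rho\in L(C)^*$ and $E$ is an $L$-rational divisor whose support avoids $P_3$ and $P_4$. Weil reciprocity gives
\begin{equation*}
\frac{\phi(P_1)}{\phi(P_2)}=\phi(E)^2\,\rho(\dv(\phi))=\left(\phi(E)\frac{\rho(P_3)}{\rho(P_4)}\right)^2.
\end{equation*}
An element of $k^*$ that is a square in $L$ has even order at $\p$.
\end{proof}

\section{Some explicit estimates}
\label{sE}

Normalize the absolute values $\|\cdot\|_v$ of $k$ so that $\|\alpha\|_\p=\Norm(\p)^{-\ord_\p\alpha}$ and the product formula holds. The height of a point of projective space is
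\begin{equation*}
h(\alpha_0:\cdots:\alpha_n)=\sum_v\log\max_i\|\alpha_i\|_v.
\end{equation*}
For a finite set of primes $T$, write $w(T)=\sum_{\p\in T}\log\Norm(\p)$.

Let $M\subset\mathbb{A}^2$ be the variety of pairs $a=(a_3,a_4)$ for which the five points
\begin{equation*}
a_1=0,\quad a_2=1,\quad a_3,\quad a_4,\quad a_5=\infty
\end{equation*}
are distinct. Fix $a\in M(k)$, and let $k_a=k\setminus\{a_1,\ldots,a_4\}$. For $x\in k_a$ and $i\neq j$, put
\begin{equation*}
\omega_{ij}=\omega_{ij}(x)=\frac{1}{x-a_i}-\frac{1}{x-a_j},
\end{equation*}
where $1/(x-a_5)=0$. These numbers are nonzero, and for distinct $i,j,l$ we have
\begin{equation}
\label{ratio}
\omega_{ij}/\omega_{il}=\CR(x,a_i,a_l,a_j).
\end{equation}

Let $\Psi(x)$ be the height of the point $(\omega_{ij})_{i<j}\in\PP^9(k)$. This is the height attached to Kapranov's map on $\overline{M}_{0,6}$ \cite{Kap}, although we will not need that interpretation. Let $T(x)$ be the set of primes $\p$ for which the ten integers $\ord_\p\omega_{ij}$, $i<j$, do not all have the same parity. Both $\Psi$ and $T$ depend on $a$. By \eqref{ratio}, $\p\notin T(x)$ as soon as all the cross-ratios $\CR(x,a_i,a_l,a_j)$ have even order at $\p$.

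Finally, let $\mathcal{P}_0$ be the set of primes at which some $a_i-a_j$, $i<j\leq 4$, is not a unit. Let $\mathcal{P}(x)$ be the set of primes outside $\mathcal{P}_0\cup T(x)$ at which some $x-a_j$, $j\leq 4$, is not a unit.

\begin{lemma}
\label{local}
For every $a\in M(k)$ and $x\in k_a$,
\begin{gather}
w(T(x))\leq 10\Psi(x),\qquad w(\mathcal{P}_0)\leq 10\Psi(x),\label{e1}\\
h(x)\leq\Psi(x),\qquad h(a_3)\leq 2\Psi(x),\qquad h(a_4)\leq 2\Psi(x),\label{e2}\\
w(\mathcal{P}(x))+\tfrac14h(x)\leq\tfrac{35}{36}\Psi(x).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
For each place $v$, set
\begin{equation*}
\mu_v=\sum_{i<j}\log\frac{\max_{s<t}\|\omega_{st}\|_v}{\|\omega_{ij}\|_v}\geq 0.
\end{equation*}
The product formula gives $\sum_v\mu_v=10\Psi(x)$. At a prime $\p$, either all the $\omega_{ij}$ have the same order or $\mu_\p\geq\log\Norm(\p)$. The second alternative holds for $\p\in T(x)$ by definition. It also holds for $\p\in\mathcal{P}_0$, because
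\begin{equation*}
a_i-a_j=-\frac{\omega_{ij}\,\omega_{15}\,\omega_{25}}{\omega_{12}\,\omega_{i5}\,\omega_{j5}},\qquad i<j\leq 4.
\end{equation*}
This proves \eqref{e1}. The inequalities \eqref{e2} follow from
\begin{equation}
\label{ids}
(\omega_{12}:\omega_{15}:\omega_{25})=(-1:x-1:x),\qquad
a_j=\frac{\omega_{1j}\,\omega_{25}}{\omega_{12}\,\omega_{j5}}\quad(j=3,4).
\end{equation}

To prove \eqref{e3}, define $\nu_v$ in the same way as $\mu_v$, but using only $\omega_{12},\omega_{15},\omega_{25}$ in both the sum and the maximum. Then $0\leq\nu_v\leq\mu_v$ for all $v$. By \eqref{ids} and the product formula, $3h(x)\leq\sum_v\nu_v$.

Let $\p\notin\mathcal{P}_0$, so that $a_1,\ldots,a_5$ have distinct reductions in $\PP^1$. If $x$ reduces to none of them, then $\mu_\p=\nu_\p=0$ and $\p\notin\mathcal{P}(x)$. Otherwise $x$ has the same reduction as exactly one $a_j$. Put $e=\ord_\p(x-a_j)$ if $j\leq 4$, and $e=-\ord_\p x$ if $j=5$. In both cases $e>0$. The four numbers $\omega_{st}$ with $j\in\{s,t\}$ have a common order, and the order of each of the other six exceeds it by exactly $e$. Thus
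\begin{equation*}
\mu_\p=6e\log\Norm(\p),\qquad \nu_\p\leq e\log\Norm(\p)=\mu_\p/6.
\end{equation*}
If moreover $\p\notin T(x)$, then $e$ is even, and so $\log\Norm(\p)\leq\mu_\p/12$.

Consider now the sum $w(\mathcal{P}(x))+\frac1{12}\sum_v\nu_v$, which bounds the left-hand side of \eqref{e3}. A prime $\p\notin\mathcal{P}_0$ contributes at most $(\frac1{12}+\frac1{72})\mu_\p=\frac7{72}\mu_\p$. Any other place $v$ contributes at most $\frac1{12}\mu_v$. The sum is therefore at most $\frac{7}{72}\cdot 10\Psi(x)=\frac{35}{36}\Psi(x)$.
\end{proof}

\section{Fibered powers}

This section contains the only application of \eqref{eV}. The constants below do not depend on $a$, and no value of $a$ is excluded.

\begin{theorem}
\label{key}
Suppose that Vojta's inequality holds over $k$, and let $m\geq 792$. There are positive integers $\delta$ and $c_0$, depending only on $k$ and $m$, with the following property. For every $a\in M(k)$ there is a nonzero polynomial $G_a\in k[X_1,\ldots,X_m]$ of degree at most $\delta$ such that
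\begin{equation}
\label{ekey}
\sum_{l=1}^m\Psi(x_l)\leq 72\,w\Bigl(\bigcup_{l=1}^mT(x_l)\Bigr)+c_0
\end{equation}
whenever $x_1,\ldots,x_m\in k_a$ and $G_a(x_1,\ldots,x_m)\neq 0$.
\end{theorem}

\begin{proof}
We prove by induction on the dimension that, for each closed subset $Y\subset M$, there are constants that work for all $a\in Y(k)$. We may assume that $Y$ is irreducible. If it is not geometrically irreducible, then $Y(k)$ lies in its singular locus and the induction hypothesis applies. So assume that $Y$ is geometrically irreducible.

Let $U\subset Y\times\mathbb{A}^m$ be the open set where $x_l\neq a_j$ for all $l$ and all $j\leq 4$. The functions
\begin{equation}
\label{units}
a_i-a_j\quad(i<j\leq 4),\qquad x_l-a_j\quad(1\leq l\leq m,\ j\leq 4)
\end{equation}
include all the coordinates up to sign, and they embed $U$ as a closed subvariety of a torus. Take its closure in the corresponding product of projective lines, and resolve singularities. We obtain a smooth projective variety $X$, birational to $U$, on which each function in \eqref{units} is a morphism to $\PP^1$, and on which the union $D$ of their zeros and poles is a normal crossings divisor. Outside a proper closed subset, we identify points $P=(a,x_1,\ldots,x_m)\in U(k)$ with points of $X(k)$. We estimate the terms of \eqref{eV}, with implied constants depending only on $X$ and the chosen heights.

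Let $A$ be the sum of the polar divisors of $a_3,a_4,x_1,\ldots,x_m$. It is the pullback of an ample divisor under a morphism that is birational onto its image, so it is big. We have
\begin{equation}
\label{hA}
h_A(P)=h(a_3)+h(a_4)+\sum_lh(x_l)+O(1).
\end{equation}

Outside a fixed finite set of primes, $\lambda_{D,\p}(P)$ can be positive only if one of the functions \eqref{units} takes a value at $P$ that is not a unit at $\p$. Hence
\begin{multline}
\label{trunc}
\sum_\p\min\{\lambda_{D,\p}(P),\log\Norm(\p)\}\\
\leq w(\mathcal{P}_0)+w\Bigl(\bigcup_lT(x_l)\Bigr)+\sum_lw(\mathcal{P}(x_l))+O(1).
\end{multline}

To bound $h_{K_X+D}$ from below, choose a nonzero form $\theta$ of top degree on $Y$ among
\begin{equation*}
1,\qquad \frac{da_3}{a_3},\qquad\frac{da_4}{a_4},\qquad \frac{da_3}{a_3}\wedge\frac{da_4}{a_4}.
\end{equation*}
For each choice of pairs $i_l<j_l$, $l=1,\ldots,m$, consider
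\begin{equation*}
\theta\wedge\bigwedge_{l=1}^m d\log\frac{x_l-a_{i_l}}{x_l-a_{j_l}}
=\Bigl(\prod_{l=1}^m\omega_{i_lj_l}(x_l)\Bigr)\,\theta\wedge dx_1\wedge\cdots\wedge dx_m,
\end{equation*}
where $x_l-a_5$ is read as $1$ on the left. The equality holds because $\theta\wedge da_3=\theta\wedge da_4=0$. Each of these nonzero forms is a wedge product of logarithmic differentials of units on $X\setminus D$, so it is a global section of $\O(K_X+D)$. Away from their common zeros, $h_{K_X+D}(P)$ is at least the height of the projective point that they define, up to $O(1)$. That point is the Segre product of the points $(\omega_{ij}(x_l))_{i<j}$. Therefore
\begin{equation}
\label{hK}
h_{K_X+D}(P)\geq\sum_l\Psi(x_l)-O(1).
\end{equation}

Write $\Sigma=\sum_l\Psi(x_l)$. Averaging \eqref{e1} and \eqref{e2} over $x_1,\ldots,x_m$ gives
\begin{equation*}
w(\mathcal{P}_0)+\tfrac14\bigl(h(a_3)+h(a_4)\bigr)\leq\tfrac{11}{m}\Sigma\leq\tfrac1{72}\Sigma.
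\end{equation*}
Substituting \eqref{hA}, \eqref{trunc}, and \eqref{hK} into \eqref{eV}, and using \eqref{e3}, we find that
\begin{equation*}
\Sigma\leq w\Bigl(\bigcup_lT(x_l)\Bigr)+\bigl(\tfrac{35}{36}+\tfrac1{72}\bigr)\Sigma+O(1)
\end{equation*}
outside a proper closed subset of $U$. This is \eqref{ekey}.

The excluded set lies in the zero locus of a polynomial $G(a,X_1,\ldots,X_m)$ that does not vanish identically on $Y\times\mathbb{A}^m$. The points $a\in Y$ for which $G(a,\cdot)$ is the zero polynomial form a proper closed subset $Y'$. For $a\notin Y'$ we take $G_a=G(a,\cdot)$, and to $Y'$ we apply the induction hypothesis.
\end{proof}

Resolution of singularities and the height comparisons above are effective, and the induction involves only finitely many varieties. So $\delta$ and $c_0$ are effectively computable whenever the data in Definition \ref{dV} are.

\begin{theorem}
\label{count}
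Suppose that Vojta's inequality holds over $k$, and let $\epsilon>0$. There is $c_1=c_1(k,\epsilon)$ such that, for every $a\in M(k)$ and every $S$,
\begin{equation*}
\#\{x\in k_a\mid T(x)\subset S\}\leq c_1e^{\epsilon|S|}.
\end{equation*}
\end{theorem}

\begin{proof}
Put $\gamma=1-e^{-\epsilon}$ and $m=\lceil 1440/\gamma\rceil+1$, and take $\delta$ and $c_0$ from Theorem \ref{key}. Let $\Xi_0$ be any finite subset of the set to be counted.

We shrink $\Xi_0$ in steps. If a prime belongs to $T(x)$ for a positive proportion, smaller than $\gamma$, of the remaining elements $x$, delete those elements. No prime can be used twice, so the process stops after at most $|S|$ steps. Let $\Xi$ be the final set and $n=\#\Xi$. Then
\begin{equation*}
n\geq(1-\gamma)^{|S|}\,\#\Xi_0=e^{-\epsilon|S|}\,\#\Xi_0,
\end{equation*}
and each prime of $S'=\bigcup_{x\in\Xi}T(x)$ belongs to $T(x)$ for at least $\gamma n$ elements $x\in\Xi$. It remains to bound $n$ in terms of $k$ and $\epsilon$. We may assume that $\gamma n/2\geq\delta+1$.

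Let $\Xi^+$ consist of $\lfloor\gamma n/2\rfloor$ elements of $\Xi$ with the largest values of $\Psi$. Put $\Xi^-=\Xi\setminus\Xi^+$ and $t=\min_{x\in\Xi^+}\Psi(x)$, so that $\Psi\leq t$ on $\Xi^-$. Each prime of $S'$ belongs to $T(x)$ for at least $\gamma n/2$ elements of $\Xi^-$. By \eqref{e1},
\begin{equation*}
\frac{\gamma n}{2}\,w(S')\leq\sum_{x\in\Xi^-}w(T(x))\leq 10tn,
\end{equation*}
so $w(S')\leq 20t/\gamma$.

Since $\#\Xi^+>\delta$, the polynomial $G_a$ is nonzero at some point of $(\Xi^+)^m$. At that point \eqref{ekey} gives
\begin{equation*}
mt\leq 72\,w(S')+c_0\leq\frac{1440}{\gamma}\,t+c_0,
\end{equation*}
and hence $t\leq c_0$. By \eqref{e2}, every element of $\Xi^-$ has height at most $c_0$. As $\#\Xi^-\geq n/2$, we conclude that
\begin{equation*}
n\leq 2\,\#\{x\in k\mid h(x)\leq c_0\},
\end{equation*}
which is finite by Northcott's theorem.
\end{proof}

\section{Main Theorem}

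\begin{proof}[Proof of Theorem \ref{mt}]
Choose a hyperelliptic map $x$ as in the statement, and let $W\subset\PP^1(k)$ be its set of rational branch points. Thus $\#W=r$ and $0,1,\infty\in W$.

For (1), let $a_3$ and $a_4$ be two further elements of $W$. By Lemma \ref{even} and \eqref{ratio}, every $b\in x(C(k))\cap k_a$ satisfies $T(b)\subset S$. Since $x$ has degree two, Theorem \ref{count} gives
\begin{equation*}
\#C(k)\leq 5+2c_1e^{\epsilon|S|}.
\end{equation*}

For (2), we exchange the roles of the rational point and the branch points. Let $m=\max\{792,\lceil 144/\epsilon\rceil\}$, take $\delta$ and $c_0$ from Theorem \ref{key}, and suppose that $r>\delta+5$. Let $P\in C(k)$. We may assume that $x(P)\neq 0,1,\infty$. Put $a_3=x(P)$, and choose $a_4\in W\setminus\{0,1,\infty,a_3\}$.

The set $\Xi=W\cap k_a$ has more than $\delta$ elements. For $b\in\Xi$, any four of the points $b,a_1,\ldots,a_5$ include at least three branch points. Hence $T(b)\subset S$, again by Lemma \ref{even} and \eqref{ratio}. Choose $(b_1,\ldots,b_m)\in\Xi^m$ at which $G_a$ is nonzero. By \eqref{e2} and \eqref{ekey},
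\begin{equation*}
h(x(P))=h(a_3)\leq\frac2m\sum_{l=1}^m\Psi(b_l)\leq\frac{144\log N_S+2c_0}{m}\leq\epsilon\log N_S+c_0.
\end{equation*}

All the constants were obtained explicitly from those of Theorem \ref{key}, which proves the assertion on effectivity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The Tamagawa number at a prime of good reduction is $1$, and a split curve has $2g+2\geq 6$ rational Weierstrass points. So Theorem \ref{mt}(1) bounds $g$ as stated. Finiteness then follows from Theorem \ref{tF}.

If $g$ is large in terms of $k$ and $\epsilon$, we apply Theorem \ref{mt}(2) with $\epsilon/2$. This gives an equation
\begin{equation*}
C:\ y^2=\beta\prod_{i=1}^{2g+1}(x-\alpha_i),\qquad \alpha_1=0,\quad h(\alpha_i)\leq\frac\epsilon2\log N_S+O_{k,\epsilon}(1).
\end{equation*}
Let $\p\notin S$, and suppose that all the differences $\alpha_i-\alpha_j$ are units at $\p$. The curve with $\beta$ replaced by $1$ then has good reduction at $\p$. If $\ord_\p\beta$ were odd, the $2$-adic Tate module of $\Jac(C)$ would be a ramified quadratic twist of an unramified representation. This is impossible, since $\Jac(C)$ has good reduction at $\p$. So $\ord_\p\beta$ is even, and $C$ has good reduction at $\p$.

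Consequently, if $\p\notin S$ is a bad prime of $C$, then for some $i\neq j$,
\begin{equation*}
\log\Norm(\p)\leq h(\alpha_i-\alpha_j)\leq\epsilon\log N_S+O_{k,\epsilon}(1).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Fix $d\geq 1$. By Hermite's theorem, the extensions of $k$ of degree at most $d$ that are unramified outside $S$ generate a number field $k_d$. Let $C\in\mathcal{H}'(g,k,S)$. Its Weierstrass points are defined over $k(\Jac(C)[2])$, which is unramified outside $S$. Those of degree at most $d$ over $k$ are therefore rational over $k_d$. By Theorem \ref{mt}(1) over $k_d$, their number is at most a constant $c_2(k,S,d)$.

It follows that the number $t$ of Galois orbits of Weierstrass points satisfies
\begin{equation*}
t\leq c_2(k,S,d)+\frac{2g+2}{d}.
\end{equation*}
The group $\Jac(C)[2]$ consists of the even subsets of the Weierstrass points, taken modulo complements. Galois-stable subsets give at most $2^{t-1}$ classes. The Galois group acts on a subset representing any other invariant class by interchanging it with its complement. Such a subset is determined by this action and by one point of each orbit. The action is given by a quadratic character unramified outside $S$, and there are only finitely many such characters. Hence $\dim_{\mathbb{F}_2}\Jac(C)(k)[2]\leq t+O_{k,S}(1)$. Since $d$ is arbitrary, the result follows.
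\end{proof}

\section{Binary Forms}

Theorem \ref{count} can also be read without reference to curves.

\begin{corollary}
Suppose that Vojta's inequality holds over $k$, and let $\epsilon>0$. Let
\begin{equation*}
F(X,Z)=\prod_{i=1}^n(\beta_iX-\alpha_iZ),\qquad\alpha_i,\beta_i\in k,
\end{equation*}
be a binary form for which each determinant $\alpha_i\beta_j-\alpha_j\beta_i$, $i\neq j$, is an $S$-unit times a nonzero square. Then $n\leq c_1(k,\epsilon)e^{\epsilon|S|}+5$.
\end{corollary}

\begin{proof}
A cross-ratio of four roots of $F$ is a quotient of products of these determinants, so it has even order outside $S$. If $n\geq 5$, move three roots to $0,1,\infty$ and call two others $a_3$ and $a_4$. By \eqref{ratio}, each remaining root $x$ satisfies $T(x)\subset S$. Now apply Theorem \ref{count}.
\end{proof}

Levin \cite[\S 6]{Lev} defines a set $\mathcal{B}'(2g+2,k,S)$ of classes of binary forms, and shows that each class gives, after twisting, a curve in $\mathcal{H}'(g,k,S)$. Under the same hypothesis, Corollary \ref{c1} shows that this set contains no form that splits into linear factors over $k$ once $g>c(k,\epsilon)e^{\epsilon|S|}$.

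\end{document}
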